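# Short proofs of rigidity for infinity ground states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crasta and Fragalà proved that a variational infinity ground state of a convex domain is a multiple of the distance to the boundary in two cases: if its gradient has constant length on the boundary, or if it is $C^{1,1}$ outside the high ridge. We prove both theorems directly from the definition of viscosity solution, each by maximizing one explicit function. The proofs use neither convexity nor the variational hypothesis. In particular they extend both theorems to non-variational ground states, which Crasta and Fragalà posed as an open problem.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a nonempty bounded open set. Write
$$
d=\operatorname{dist}(\cdot,\partial\Omega),\qquad R=\max_{\overline\Omega}d,\qquad \Lambda=\frac1R,\qquad M=\{x\in\Omega: d(x)=R\},\qquad \rho=\operatorname{dist}(\cdot,M).
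$$
The set $M$ is the *high ridge*. Let $\Sigma$ be the set of points of $\Omega$ where $d$ is not differentiable. One calls $\Omega$ *stadium-like* if $\overline\Sigma=M$.

An *infinity ground state* is a function $u\in C(\overline\Omega)$, positive in $\Omega$ and zero on $\partial\Omega$, that is a viscosity solution of
$$
\min\{|\nabla u|-\Lambda u,\ -\Delta_\infty u\}=0,\qquad \Delta_\infty u=\langle D^2u\,\nabla u,\nabla u\rangle .
$$
This means that the following hold whenever $x\in\Omega$ and $\varphi$ is $C^2$ near $x$.

- **(sub)** If $u-\varphi$ has a local maximum at $x$ and $\Delta_\infty\varphi(x)<0$, then $|\nabla\varphi(x)|\le\Lambda u(x)$.
- **(super)** If $u-\varphi$ has a local minimum at $x$, then $|\nabla\varphi(x)|\ge\Lambda u(x)$ and $\Delta_\infty\varphi(x)\le0$.

For connected $\Omega$, let $u_p$ be the positive first Dirichlet eigenfunction of the $p$-Laplacian with $\|u_p\|_{L^p}=1$. Juutinen, Lindqvist and Manfredi [8] showed that every uniform limit of a sequence $u_{p_j}$ with $p_j\to\infty$ is an infinity ground state. Such limits are called *variational*, and the normalization gives them $\max u=1$. Non-variational ground states exist in some non-convex domains [7].

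### Previous results

The best previous result is the following.

**Theorem** (Crasta–Fragalà [4, Theorems 1 and 2]). *Let $\Omega$ be convex and let $u$ be a variational infinity ground state.*

1. *If $u$ is $C^1$ on $\{x\in\overline\Omega:d(x)<\delta\}$ for some $\delta>0$, and $|\nabla u|=c>0$ on $\partial\Omega$, then $c=\Lambda$, $u=cd$, and $\Omega$ is stadium-like.*
2. *If $u\in C^{1,1}(\Omega\setminus M)$, then $u$ is a multiple of $d$ and $\Omega$ is stadium-like.*

The proofs in [4] are the only ones I know of. The first derives semiconcavity of $u$ from Sakaguchi's log-concavity theorem, regularizes by sup-convolution, and propagates a gradient bound along the gradient flows of the regularizations. The second uses the gradient flow of $u$ and two theorems of Yu [13]: $u$ is infinity harmonic where it is $C^1$, and its descending slope is continuous. Both proofs also use the comparison principle for the eikonal equation and further results of [13] on the high ridge.

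Related characterizations of stadium-like domains are known for $-\Delta_\infty u=1$ [2, 5] and for infinity harmonic potentials in planar convex rings [9, Theorem 5].

### What is new

We give short, elementary proofs of two stronger statements. Their common conclusion is
$$
u=\Lambda(\max u)\,d,\qquad \Sigma=M,\qquad \Omega=\{x\in\mathbb R^n:\rho(x)<R\}. \tag{R}
$$
Since $M$ is closed, (R) implies that $\Omega$ is stadium-like.

**Theorem A.** *Let $\Omega$ be any bounded open set and $u$ any infinity ground state. Suppose that $u$ is $C^1$ in $\{x\in\Omega:d(x)<\delta\}$ for some $\delta>0$, and that $\nabla u$ extends continuously to $\partial\Omega$ with constant length $c>0$ there. Then $u=cd$ and (R) holds.*

**Theorem B.** *Let $\Omega$ be any bounded connected open set. Let $u\in C(\overline\Omega)$ be positive in $\Omega$, vanish on $\partial\Omega$, and satisfy (super). If $u\in C^{1,1}_{\rm loc}(\Omega\setminus M)$, then (R) holds.*

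These contain both parts of the Crasta–Fragalà theorem, since $\max u=1$ gives $c=\Lambda$. They also answer the question in the introduction of [4] about non-variational ground states.

The proofs use no log-concavity, regularization, gradient flow, or quoted comparison principle. Theorem A needs only calculus and compactness. Theorem B also needs the theorems of Rademacher and Fubini. The result of [8] serves only to show that variational ground states satisfy our hypotheses. The single lemma we need is classical, and we prove it below.

## 2. Preliminaries

Replacing $\Omega$ by $\Omega/R$ and $u(x)$ by $u(Rx)$, **we assume $R=\Lambda=1$ in Sections 2–4.**

The function $d$ is $1$-Lipschitz and equals $1$ on $M$, and every open unit ball centred on $M$ lies in $\Omega$. Hence
$$
d\ge1-\rho\ \text{ in }\Omega,\qquad \{\rho<1\}\subset\Omega. \tag{1}
$$
Also $M\subset\Sigma$. Indeed, at a point of $M$ the function $d$ has a maximum, yet it decreases at unit rate towards a nearest boundary point.

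For a radial function $\varphi(\xi)=f(r)$ with $r=|\xi-a|>0$, we have
$$
|\nabla\varphi|=|f'(r)|,\qquad \Delta_\infty\varphi=f'(r)^2f''(r). \tag{2}
$$

The following is a standard case of comparison with cones; see [1, 3], and [11] for the gradient bound.

**Lemma.** *If $u\in C(\overline\Omega)$ is positive in $\Omega$ and satisfies (super), then*
$$
u(\xi)\ge u(x)\Big(1-\frac{|\xi-x|}{d(x)}\Big)\qquad\text{for all }x,\xi\in\Omega. \tag{3}
$$
*Hence $u$ is locally Lipschitz in $\Omega$, and $|\nabla u|\le u/d$ wherever $u$ is differentiable.*

*Proof.* Only $\xi$ in the ball $B=B(x,d(x))$ need be considered. For $q>1$ put $\varphi(\xi)=u(x)\,(1-|\xi-x|/d(x))^q$ on $\overline B$. By (2), $\Delta_\infty\varphi>0$ in $B\setminus\{x\}$, so by (super) $u-\varphi$ has no local minimum there. Since $u-\varphi\ge0$ at $x$ and on $\partial B$, we get $u\ge\varphi$ in $B$. Letting $q\downarrow1$ gives (3). The last assertions follow on writing (3) as $u(x)-u(\xi)\le u(x)|\xi-x|/d(x)$. ∎

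## 3. Proof of Theorem A

We compare $u$ with a cone whose vertex is on the boundary, bending the cone slightly as is usual in comparison with cones [3]. The contact point will lie on the high ridge in the limit.

**Step 1.** *If $x\in\Omega$ and $y\in\partial\Omega$ satisfy $|x-y|=d(x)$, then*
$$
\nabla u(y)=c\,\frac{x-y}{|x-y|}\qquad\text{and}\qquad u(x)\le c\,d(x). \tag{4}
$$

Put $\nu=(x-y)/|x-y|$. If $h\cdot\nu>0$, then $y+th\in B(x,d(x))\subset\Omega$ for all small $t>0$, so
$$
0<u(y+th)=t\,\nabla u(y)\cdot h+o(t).
$$
Thus $\nabla u(y)\cdot h\ge0$ whenever $h\cdot\nu>0$. This forces $\nabla u(y)$ to be a nonnegative multiple of $\nu$, so $\nabla u(y)=c\nu$. By (3),
$$
ct+o(t)=u(y+t\nu)\ge t\,u(x)/d(x),
$$
which gives the inequality in (4).

From now on fix $x\in\Omega$, a nearest boundary point $y$, and $\nu$ as above.

**Step 2.** *There is $z\in M$ with $|z-y|=1$ and $u(z)=c$.*

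Let
$$
f_\varepsilon(r)=(c-\varepsilon)r-\varepsilon r^2,
$$
with $\varepsilon>0$ so small that $f_\varepsilon'>0$ on $[0,\operatorname{diam}\Omega]$. The function $u-f_\varepsilon(|\cdot-y|)$ is nonpositive on $\partial\Omega$. At $y+t\nu$ it equals $\varepsilon t+o(t)$, which is positive for small $t>0$. So it attains a positive maximum at some $z_\varepsilon\in\Omega$.

Since $y\notin\Omega$, the function $f_\varepsilon(|\cdot-y|)$ is smooth in $\Omega$, and its infinity Laplacian is negative by (2). Condition (sub) and the positivity of the maximum give
$$
u(z_\varepsilon)\ge f_\varepsilon'(|z_\varepsilon-y|),\qquad u(z_\varepsilon)>f_\varepsilon(|z_\varepsilon-y|).
$$
Let $z\in\overline\Omega$ be a limit point of $z_\varepsilon$ as $\varepsilon\downarrow0$. Using $u\le cd$ from Step 1, we obtain
$$
c\max\{1,|z-y|\}\le u(z)\le c\,d(z)\le c\min\{1,|z-y|\}.
$$
So equality holds throughout, which proves Step 2.

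**Step 3.** *Conclusion.*

The point $y$ is a nearest boundary point of both $x$ and $z$. Applying (4) to each gives $z-y=\nabla u(y)/c=\nu$. Hence $x=y+d(x)\nu$ lies on the segment $[y,z]$, and $|x-z|=1-d(x)$. By (3), centred at $z$,
$$
u(x)\ge c\,(1-|x-z|)=c\,d(x).
$$
As $x$ was arbitrary, $u=cd$, and so $c=\max u$. Moreover $\rho(x)\le|x-z|<1$, so $\Omega=\{\rho<1\}$ by (1).

Finally,
$$
1-|\xi-z|\le d(\xi)\le|\xi-y|\qquad(\xi\in\Omega),
$$
with equality on both sides at $\xi=x$. If $x\notin M$, then $x\ne z$, so both bounds are smooth near $x$ and $d$ is differentiable at $x$. Thus $\Sigma=M$. ∎

## 4. Proof of Theorem B

We show that $u/|\nabla u|=d$ by a maximum principle for an auxiliary function, in the tradition of $P$-functions [12, 5]. The same quotient appears, for convex polygons, as the length of an arc of a streamline in [10, Corollary 3].

Normalize $\max u=1$, and let $G=\Omega\setminus M$.

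**Step 1.** *A first-order inequality.*

By Rademacher's theorem, $\nabla u$ is differentiable at almost every $x\in G$. At such a point $u$ has a second-order Taylor expansion. Apply (super) to the Taylor polynomial minus $\eta|\cdot-x|^2$ and let $\eta\downarrow0$. This gives
$$
|\nabla u|\ge u,\qquad \Delta_\infty u\le0\qquad\text{a.e. in }G.
$$
By continuity the first inequality holds everywhere in $G$. Therefore
$$
w=\frac{u}{|\nabla u|}\qquad\text{and}\qquad e=\frac{\nabla u}{|\nabla u|}
$$
are locally Lipschitz in $G$. Using the Lemma for the lower bound on $w$, we have
$$
d\le w\le1\ \text{ in }G,\qquad e\cdot\nabla w=1-\frac{u\,\Delta_\infty u}{|\nabla u|^4}\ge1\ \text{ a.e. in }G. \tag{5}
$$

**Step 2.** *We have $w=d=1-\rho$ in $G$.*

For $\varepsilon>0$ consider the locally Lipschitz function
$$
P=w+\rho+\varepsilon\log u\qquad\text{on }G.
$$
Since $|\nabla\rho|\le1$ a.e. and $e\cdot\nabla\log u=1/w\ge1$, (5) gives $e\cdot\nabla P\ge\varepsilon$ a.e.

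It follows that $P$ has no local maximum in $G$. Indeed, fix $x\in G$. Near $x$ the field $e$ is continuous and $\nabla P$ is bounded, so $e(x)\cdot\nabla P\ge\varepsilon/2$ a.e. in a small ball about $x$. By Fubini's theorem, $P$ increases at rate at least $\varepsilon/2$ along almost every chord of this ball in the direction $e(x)$. By continuity it does so along the chord through $x$.

Now $P\to-\infty$ at $\partial\Omega$. Also $\limsup P\le1$ at every point of $M$, because $w\le1$ and $u\le1$. So if $P$ exceeded $1$ somewhere, it would attain a maximum in $G$. Hence $P\le1$. Letting $\varepsilon\downarrow0$ and using (5) and (1), we get
$$
d\le w\le1-\rho\le d\qquad\text{in }G.
$$

**Step 3.** *Conclusion.*

Since $w=d$, (5) says that $e\cdot\nabla d\ge1$ a.e. in $G$. As $|\nabla d|\le1$, this forces $\nabla d=e$, and so
$$
\nabla\log u=\frac ew=\frac{\nabla d}{d}=\nabla\log d\qquad\text{a.e. in }G.
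$$
The set $M\subset\Sigma$ has measure zero by Rademacher's theorem. Thus $\log(u/d)$, which is locally Lipschitz in $\Omega$ by the Lemma, has zero gradient a.e. in $\Omega$. It is constant because $\Omega$ is connected, and the normalization gives $u=d$.

In particular $d$ is differentiable in $G$, so $\Sigma=M$. Finally $\rho=1-d<1$ in $\Omega$, so $\Omega=\{\rho<1\}$ by (1). ∎

## 5. The shape of the domain

Corollary 3 of [4] is deduced there from the classification results of [6]. It also follows directly from (R).

**Corollary.** *In Theorem A or B, suppose that $\Omega$ is convex. If $n=2$, then $\Omega$ is the $R$-neighbourhood of a segment or a point. If $n\ge2$ and $\partial\Omega$ is $C^2$, then $\Omega$ is a ball.*

*Proof.* The function $d$ is concave in $\Omega$, so the compact set $M$ is convex. It has measure zero, so it lies in a hyperplane, say $H=\{x_n=0\}$. Together with $\Omega=\{\rho<R\}$, this proves the first claim.

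For the second, suppose that $M$ is not a single point. Choose $a,b\in M$ with $|a-b|=\operatorname{diam}M$ and put $v=(a-b)/|a-b|$. For small $|t|$,
$$
\rho(a+tv)=\max\{t,0\}. \tag{6}
$$
Indeed, $a+tv\in[a,b]\subset M$ for small $t\le0$. For $t>0$ and $m\in M$ we have $|a+tv-m|\ge|a+tv-b|-|m-b|\ge t$, with equality at $m=a$.

The upper half of $\partial\Omega$ is the graph of $\sqrt{R^2-\rho^2}$ over $H\cap\Omega$, and its tangent plane at the highest point $a+Re_n$ is horizontal. If $\partial\Omega$ is $C^2$, then $\rho^2|_H$ is therefore $C^2$ near $a$, contradicting (6). So $M$ is a point and $\Omega$ is a ball. ∎

**Remarks.**

1. Non-convex domains do occur. On the annulus $\{1<|x|<3\}$, with $n\ge2$, the function $d=1-\big||x|-2\big|$ is a ground state satisfying the hypotheses of both theorems.
2. Connectedness is needed in Theorem B. On two unit balls with disjoint closures, one can take a different positive multiple of $d$ on each.
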